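# Deformations of gerbes on étale groupoids by one gauge transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressler, Gorokhovsky, Nest and Tsygan proved that deformations of an algebroid stack on an étale groupoid are controlled by a differential graded Lie algebra (DGLA). For a gerbe, they identified this DGLA with the Hochschild DGLA of functions twisted by the class of the gerbe. We give a short proof of both results. The two DGLAs embed in one graded Lie algebra, where an explicit automorphism, built from the logarithm of the gerbe cocycle, conjugates one differential into the other.

## 1. Statements and previous work

### Conventions

Manifolds need not be Hausdorff, and Hausdorff manifolds are assumed paracompact. We write $\mathcal O$ for the sheaf of smooth complex functions and $R$ for a local Artin $\mathbb C$-algebra with maximal ideal $\mathfrak m$. The Deligne 2-groupoid is denoted $\mathrm{MC}^2$. In Theorem A and §7, $\mathbb C$ may be replaced by any field of characteristic zero.

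Let $E$ be an étale category with nerve $N_\bullet$. We write a string $x_0\to\dots\to x_n$ as $(x_0,\dots,x_n)$. Omitting a letter composes or drops arrows, and repeating a letter inserts an identity. Since the structure maps are étale, germs of functions or differential operators at all vertices of a string are identified.

An *algebroid stack* $\mathcal C$ on $E$ is a stack of linear categories on $N_0$ that is locally nonempty and locally connected by isomorphisms. It is equipped with equivalences $g^*:\mathcal C_y\to\mathcal C_x$ over $N_1\ni(g:x\to y)$ and coherent composition isomorphisms over $N_2$. It is a *twisted form of $\mathcal O$* if its endomorphism sheaves are locally isomorphic to $\mathcal O$.

As in [1], all multilinear sheaf maps belong to a fixed *admissible* class. This class is local and is stable under linear combinations, composition, insertion of sections and the structure maps. For twisted forms of $\mathcal O$, admissible means polydifferential. A sheaf $\mathcal F$ of $R$-modules is *split* if it has an admissible isomorphism with $(\mathcal F/\mathfrak m\mathcal F)\otimes R$ lifting the identity.

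The 2-groupoid $\mathrm{Def}(\mathcal C)(R)$, denoted $\widetilde{\mathrm{Def}}$ in [1], consists of $R$-algebroid stacks with locally split Hom-sheaves and an identification of their reduction with $\mathcal C$. Its 1-morphisms are equivalences with an identification of their reduction with the identity. Its 2-morphisms respect these identifications.

### The theorems

Given $L\in\mathcal C(N_0)$, define a sheaf on $N_1$, with an associative product, by
$$\mathcal A(x,y)=\mathcal Hom(L_x,g^*L_y),\qquad a\cdot a'=g^*(a')\circ a .$$
Let $\mathfrak c^{n-1}$ be the space of admissible maps of sheaves on $N_n$
$$\mathcal A(x_0,x_1)\otimes\dots\otimes\mathcal A(x_{n-1},x_n)\longrightarrow\mathcal A(x_0,x_n).$$
We call $n$ the *arity*. In particular $\mathfrak c^{-1}=\Gamma(N_0,\mathcal A_0)$, where $\mathcal A_0$ is the restriction of $\mathcal A$ to the identities. For $D,D'$ of arities $n,k$, put
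$$D\circ D'=\sum_i(-1)^{(i-1)(k-1)}D\circ_iD',\qquad [D,D']=D\circ D'-(-1)^{(n-1)(k-1)}D'\circ D, \tag{1}$$
where $\circ_i$ is substitution in the $i$th argument. Bracketing with the product makes $\mathfrak c$ a DGLA.

An object of $\mathrm{Def}(\mathcal C,L)(R)$ is a deformation with a lift $M$ of $L$ such that $\mathcal A_R=\mathcal Hom(M_x,g^*M_y)$ is split. A 1-morphism $\phi$ also carries an isomorphism $\phi M\cong M'$. The 2-morphisms are as before.

**Theorem A.** *For every étale category and every pair $(\mathcal C,L)$, there is a canonical equivalence, natural in $R$,*
$$\mathrm{Def}(\mathcal C,L)(R)\simeq \mathrm{MC}^2(\mathfrak c\otimes\mathfrak m).$$

Theorem 5.22 of [1] states this with a larger DGLA of matrix cochains. We recover that form in §7.

Let $\mathcal J$ be the sheaf of infinite jets of functions and $\bar C^\bullet(\mathcal J)$ its normalized continuous $\mathcal O$-multilinear Hochschild complex. Let $\mathrm{DR}$ denote the de Rham complex of the canonical flat connection $\nabla$. The subdivision of a cosimplicial vector space $V$ is $|V|^q=\prod_{[p_0]\to\dots\to[p_q]}V^{p_q}$. For a nerve $X$, with $\mathrm{Tot}$ as in §2, put
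$$\mathfrak G_{\rm DR}(X)=\mathrm{Tot}\,\big|\Gamma(X_\bullet,\mathrm{DR}\,\bar C^\bullet(\mathcal J)[1])\big|,\qquad K(X)=\mathrm{Tot}\,\big|\Gamma(X_\bullet,\mathrm{DR}(\mathcal J/\mathcal O))\big|.$$
A 2-cocycle $\omega\in K(X)$ acts on normalized cochains by $\iota_\omega=[\omega,\cdot\,]$. Adding $\iota_\omega$ to the differential gives the twisted DGLA $\mathfrak G_{\rm DR}(X)_\omega$.

**Theorem B** ([1, Theorems 5.25 and 5.26]). *Let $\mathcal S$ be a twisted form of $\mathcal O$ on an étale groupoid $G$, and let $[\mathcal S]\in H^2(G,\mathcal O/\mathbb C)$ be the logarithm of its class. Let $X$ be the nerve of the embedding category of a basis of contractible Hausdorff open sets. If $G$ is Hausdorff, one may also take $X=NG$. For every cocycle $\omega\in K(X)$ representing $[\mathcal S]$, there is an equivalence, natural in $R$,*
$$\mathrm{Def}(\mathcal S)(R)\simeq\mathrm{MC}^2(\mathfrak G_{\rm DR}(X)_\omega\otimes\mathfrak m).$$

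The dependence on choices, and the choice-free version of the twisted DGLA used in [1], are treated at the end of §6.

### What was known and what is new

For manifolds these results were proved in [2], and again in [3]. The later formality theorem [4] takes them as input. For étale groupoids, the only proof I know is [1]. It passes through cosimplicial matrix algebras, an acyclicity theorem for their cochains, and jets of Azumaya algebras. It then chooses connections and jet trivializations and compares two curvature forms.

The new contribution is the proof, and in particular Proposition 3. It replaces all of these steps with one formula, checked using only the cocycle identity. Jets, subdivisions and matrix algebras appear below only to translate the answer into the notation of [1]. No lemma of [1–4] is used.

Several ideas are borrowed.

- The DGLA $\mathfrak c$ is the étale version of Lowen's map-graded Hochschild complex [12] (see also [7]). Section 3 is Gerstenhaber's argument [9] applied to it.
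- The embedding category is due to Moerdijk [13, 6].
- Cutting a string into two parts is Illusie's décalage [11].
- Convex interpolation of trivializations and conjugation by an exponential of insertions both occur in [1].

## 2. Standard tools

Let $\Omega_q$ be the algebra of polynomial forms on the $q$-simplex, with barycentric coordinates $t_0,\dots,t_q$ and differential $d$. The space $\mathrm{Tot}\,V\subset\prod_q\Omega_q\otimes V^q$ consists, in each degree, of the families compatible with all simplicial operators. We write $\partial$ for the cosimplicial coboundary and $\delta$ for the Hochschild differential.

Besides basic sheaf theory, we use three facts.

**(F1)** A quasi-isomorphism of DGLAs in degrees $\ge-1$ induces an equivalence on $\mathrm{MC}^2(-\otimes\mathfrak m)$ [15, Theorem 0.4].

**(F2)** The complex $\Omega_q$ contracts onto Whitney's elementary forms, compatibly with simplicial operators [8], [10, §3]. Thus $\mathrm{Tot}\,V$ contracts onto the normalized complex of $V$ by operators acting only on the forms. The same operators work for locally polynomial forms and for smooth forms. The inclusion $W$ of the normalized complex satisfies $dW=W\partial$. On a $k$-cochain it is
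$$Wa=k!\sum_{i_0<\dots<i_k}\sum_j(-1)^j\,t_{i_j}\,dt_{i_0}\cdots\widehat{dt_{i_j}}\cdots dt_{i_k}\;a(z_{i_0},\dots,z_{i_k}).$$

**(F3)** Normalization does not change the cohomology of a cosimplicial vector space. The diagonal and the total complex of a bicosimplicial vector space have naturally isomorphic cohomology (Eilenberg–Zilber) [14, Chapter 8].

**Lemma 1.** *Consider first-quadrant bigraded spaces, graded by form degree and arity, with differentials $d+\delta+\iota$ whose terms have bidegrees $(1,0)$, $(0,1)$ and $(2,-1)$. A bigraded chain map that is an isomorphism on $H_dH_\delta$ is a quasi-isomorphism. Moreover, $H_dH_\delta(\mathrm{Tot}\,V)=H_\partial H_\delta(V)$.*

*Proof.* Filter by form degree. The filtration is finite in each total degree, and $E_2=H_dH_\delta$. The last assertion holds because the contraction (F2) commutes with $\delta$. ∎

## 3. Proof of Theorem A

**From stacks to algebras.** The sheaf $\mathcal A$ has local *frames*, namely the isomorphisms $L_x\to g^*L_y$. A frame is a basis over $\mathcal A_0$ on either side, and a product of frames is a frame.

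Conversely, any sheaf on $N_1$ with a unital associative product and such frames defines a pair $(\mathcal C,L)$. Take the stack of locally free left $\mathcal A_0$-modules of rank one, with $L=\mathcal A_0$ and $g^*=\mathcal A(x,y)\otimes_{\mathcal A_0}-$. The product supplies the composition isomorphisms. The two constructions are inverse through the functor $\mathcal Hom(L,-)$.

Every object is locally isomorphic to $L$. Hence an equivalence $\phi$ together with an isomorphism $\phi L\cong L'$ amounts to a multiplicative isomorphism $\mathcal A\to\mathcal A'$. A natural isomorphism $\phi\Rightarrow\psi$ is determined by the inverse $s$ of its value at $L$. This can be any invertible section of $\mathcal A_0'$ satisfying
$$\psi(a)=s_x\,\phi(a)\,s_y^{-1}\qquad(a\in\mathcal A(x,y)). \tag{2}$$

**From deformations to star products.** Apply this dictionary over $R$. A splitting of $\mathcal A_R$ gives an associative product $\star$ on $\mathcal A\otimes R$ lifting that of $\mathcal A$.

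Every such product occurs. Indeed, $a\mapsto1\star a$ is bijective because it is the identity modulo $\mathfrak m$. The solution of $1\star\epsilon=1$ is a left unit, since $1\star(\epsilon\star a)=1\star a$. A right unit exists symmetrically. Frames remain frames because $\mathfrak m$ is nilpotent.

Splitness implies that automorphisms of $L$ lift. So, up to a 2-isomorphism, we may assume that the isomorphism $\phi M\cong M'$ in a 1-morphism reduces to the identity. Thus $\mathrm{Def}(\mathcal C,L)(R)$ is equivalent to the following 2-groupoid:

- objects are the products $\star$;
- 1-morphisms are isomorphisms of products congruent to the identity;
- 2-morphisms are sections $s$ congruent to $1$ and satisfying (2).

**From star products to $\mathrm{MC}^2$.** Let $\gamma$ be the difference between $\star$ and the original product. Associativity says $[\star,\star]=0$, which is the Maurer–Cartan equation for $\gamma$. The automorphisms of $\mathcal A\otimes R$ congruent to the identity form $\exp(\mathfrak c^0\otimes\mathfrak m)$, and transporting products is the gauge action.

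For $v,w\in\mathfrak c^{-1}\otimes\mathfrak m$, formula (1) gives
$$[\star,v](a)=v_x\star a-a\star v_y,\qquad [v,[\star,w]]=v\star w-w\star v .$$
Hence $v\mapsto s=\exp_\star v$ identifies Deligne's group of 2-morphisms, and its action, with (2). On both sides, vertical composition is $s'\star s$ and horizontal composition is $s'\star\phi'(s)$. This proves Theorem A. ∎

## 4. Reduction of Theorem B to a cocycle

Let $\mathcal U$ be a basis of $N_0G$ consisting of contractible Hausdorff open sets. An *embedding* $\sigma:U\to V$ is a section over $U$ of the source map of $G$ whose target map embeds $U$ in $V$. The embedding category $E$ has nerve
$$N_p=\coprod_{U_0\to\dots\to U_p}U_0\qquad(U_i\in\mathcal U),$$
and there is an evident functor $\lambda:E\to G$.

**Lemma 2.** *(a) Pullback along $\lambda$ is an equivalence from stacks on $G$ to stacks on $E$.*

*(b) Let $X$ be as in Theorem B and let $\mathcal F$ be a $G$-sheaf of $\mathcal O$-modules. Then $\Gamma(X_\bullet,\mathcal F)$ computes $H^\bullet(G,\mathcal F)$, compatibly with $\lambda^*$.*

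*Proof.* (a) Each string of $p$ embeddings maps homeomorphically onto an open subset of $N_pG$. Order these strings by restriction to smaller sets $U_i'\subset U_i$. The strings through a given point form a nonempty, downward directed set: shrink $U_p$ first, then $U_{p-1}$, and so on. Therefore stacks, functors and transformations on these open sets glue, provided they are coherently compatible with restriction.

Inclusions are embeddings, and a restriction of strings is a commutative ladder in $E$. So a stack on $E$ comes with exactly these compatibilities. Its stacks glue on $N_0G$, its functors $\sigma^*$ glue on $N_1G$, and its composition isomorphisms glue on $N_2G$. Coherence on $N_3G$ is a local condition. The same applies to 1-morphisms and 2-morphisms, and gluing is inverse to pullback.

(b) This is due to Moerdijk and Crainic [13, 6]; here is a proof. Let $\mathbb C[X_p]$ be the $G$-sheaf whose stalk at $x$ has as basis the strings in $X_p$ together with a $G$-arrow from $x$ to their first vertex. Then
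$$\mathrm{Ext}_G^i(\mathbb C[X_p],\mathcal F)=H^i(X_p,\mathcal F),$$
which vanishes for $i>0$. The stalk of $\mathbb C[X_\bullet]$ is the chain complex of the comma category $x/G$ or $x/\lambda$. The first has an initial object, and the second is cofiltered, by shrinking neighbourhoods. Thus $\mathbb C[X_\bullet]$ resolves $\mathbb C$, which proves (b). ∎

By (a), we may regard $\mathcal S$ and its deformations as stacks on $E$. Since $H^2(U,\mathcal O^\times)=H^3(U,\mathbb Z)=0$, there is an object $L\in\mathcal S(N_0)$. Two observations show that the forgetful functor $\mathrm{Def}(\mathcal S,L)\to\mathrm{Def}(\mathcal S)$ is an equivalence.

- *The object $L$ lifts to every deformation.* Its lifts across a small extension with ideal $I$ form a gerbe banded by $\mathcal O\otimes I$, and $H^2(N_0,\mathcal O)=0$.
- *Hom-sheaves on $N_0$ and $N_1$ are split.* Local splittings $\psi_i$ and a partition of unity $\rho_i$ give the global splitting $f\mapsto\sum\psi_i(\rho_if)$. In particular, isomorphisms between reductions of objects lift, so every 1-morphism admits an isomorphism $\phi M\cong M'$.

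Theorem A now gives
$$\mathrm{Def}(\mathcal S)(R)\simeq\mathrm{MC}^2(\mathfrak c\otimes\mathfrak m). \tag{3}$$

An automorphism of the sheaf of algebras $\mathcal O$ preserves values at points, so it is the identity. Hence $\mathcal A$ is a line bundle with an $\mathcal O$-bilinear product. The components of $N_1$ are contractible, so we can choose a global frame $e$, equal to $1$ on the identities. Define invertible functions $c$ by
$$e(x_0,x_1)\cdots e(x_{n-1},x_n)=c(x_0,\dots,x_n)\,e(x_0,x_n),$$
with $c=1$ for $n\le1$. Associativity gives
$$c(x_0,\dots,x_n)=c(x_0,\dots,x_i,x_j,\dots,x_n)\;c(x_i,\dots,x_j)\qquad(i\le j). \tag{4}$$
On $N_2$, the function $c$ is the cocycle of the gerbe.

Let $\mathcal D^n$ be the sheaf of polydifferential operators in $n$ functions, and let $\mu\in\mathcal D^2$ be multiplication. In the frame $e$,
$$\mathfrak c^{n-1}=\Gamma(N_n,\mathcal D^n),\qquad\text{with differential }\operatorname{ad}(c\mu).$$

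## 5. The gauge transformation

The components of $N_2$ are contractible, and the degenerate strings form a union of components. Choose a logarithm $b$ of $c$ on $N_2$ that vanishes on degenerate strings.

Write $\equiv$ for equality up to terms that are locally constant on the manifold. Such terms may depend on $t$ and $dt$. By (4),
$$b(x_1,x_2,x_3)-b(x_0,x_2,x_3)+b(x_0,x_1,x_3)-b(x_0,x_1,x_2)\equiv0. \tag{5}$$

Let $\bar{\mathcal D}^n\subset\mathcal D^n$ consist of the operators that vanish when any argument is constant. Put
$$\mathfrak t=\mathrm{Tot}\,\Gamma(N_\bullet,\bar{\mathcal D}^\bullet[1]),\qquad\beta=-Wb.$$
By (5), $d\beta\equiv0$. So $d+\delta+\iota_\beta$ is a differential on $\mathfrak t$. Call the resulting DGLA $\mathfrak t_\beta$.

**Proposition 3.** *There are quasi-isomorphisms of DGLAs $\mathfrak c\to\mathfrak h\leftarrow\mathfrak t_\beta$.*

*Proof.* **Step 1: a common Lie algebra.** Cut a string into two parts, $(x_0,\dots,x_n\mid z_0,\dots,z_q)$. An element of $\mathfrak h$ of arity $n$ and form degree $k$ is a family
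$$D(x_0,\dots,x_n\mid z_0,\dots,z_q)\in\Gamma(N_{n+q+1},\,\Omega^k_q\otimes\mathcal D^n),\qquad q\ge0,$$
compatible with simplicial operators in the $z$'s. The degree in $t$ need only be locally bounded.

The bracket is (1) in the $x$'s, with the $z$'s as parameters. Forms are written on the left, with Koszul signs. Give $\mathfrak h$ the differential $d+\operatorname{ad}(c\mu)$.

Both $\mathfrak c$ and $\mathfrak t$ are graded Lie subalgebras of $\mathfrak h$. The first consists of elements independent of $z$ and $t$. The second consists of normalized elements independent of $x$.

The inclusion $\mathfrak c\to\mathfrak h$ is a chain map. For fixed $n$, the augmented complex $\Gamma(N_n,\mathcal D^n)\to\Gamma(N_{n+\bullet+1},\mathcal D^n)$ is contracted by
$$s\longmapsto s(x_0,\dots,x_n\mid x_n,z_0,\dots,z_{q-1}).$$
By (F2) and the filtration by arity, this inclusion is a quasi-isomorphism.

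**Step 2: conjugating the differential.** Apply $W$ to $b$ with two arguments frozen, and then with one:
$$u(x_0,x_1)=\sum_i t_i\,b(x_0,x_1,z_i),\qquad F(x)=-\sum_{i<j}(t_i\,dt_j-t_j\,dt_i)\,b(x,z_i,z_j).$$
Write (5) for the strings $(x_0,x_1,x_2,z_0)$, $(x_0,x_1,z_0,z_1)$ and $(x,z_0,z_1,z_2)$, and apply $W$. Since $dW=W\partial$, we obtain
$$u(x_0,x_1)+u(x_1,x_2)-u(x_0,x_2)\equiv b(x_0,x_1,x_2), \tag{6}$$
$$du(x_0,x_1)\equiv F(x_1)-F(x_0), \tag{7}$$
$$dF(x)\equiv\beta. \tag{8}$$

Put $u_j=u(x_{j-1},x_j)$ and define
$$(\Sigma D)(f_1,\dots,f_n)=c(x_0,\dots,x_n)\;e^{-u_1-\dots-u_n}\,D(e^{u_1}f_1,\dots,e^{u_n}f_n).$$
By the Leibniz rule the exponentials cancel, so $\Sigma D$ is locally polynomial in $t$. Replacing $(c,u)$ by $(c^{-1},-u)$ gives the inverse map. Clearly $\Sigma\mu=c\mu$.

The map $\Sigma$ preserves substitution. Indeed, when $\Sigma D'$ is substituted into $\Sigma D$ along the block $x_i,\dots,x_j$, the output of $D'$ enters $D$ multiplied by
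$$c(x_i,\dots,x_j)\,\exp\big(u(x_i,x_j)-u_{i+1}-\dots-u_j\big).$$
This factor is $1$ for $i=j$. It is locally constant in general, by (4), (6) and induction on $j$. So it moves outside $D$, and (4) identifies the result with $\Sigma$ of the substitution. Thus $\Sigma$ is an automorphism of the graded Lie algebra $\mathfrak h$.

Regard $F$ as an element of $\mathfrak h$ of arity $0$ and total degree $0$. By (1), $[\mu,F]$ is multiplication by $F(x_1)-F(x_0)$. Differentiating the formula for $\Sigma$ in $t$ gives
$$\Sigma^{-1}d\,\Sigma D=dD+\sum_j\big(D\circ_j du_j-du_j\cdot D\big),$$
where $du_j$ acts by multiplication and its $dt$'s stand on the far left.

Each summand is unchanged when a locally constant term is added to $du_j$. By (7), we may therefore replace $du_j$ with $F(x_j)-F(x_{j-1})$. The terms $du_j\cdot D$ then telescope, and the sum becomes $-[[\mu,F],D]$. Hence
$$\Sigma^{-1}\big(d+\operatorname{ad}(c\mu)\big)\Sigma=d+\operatorname{ad}\big(\mu+[F,\mu]\big).$$

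The operator $\operatorname{ad}F$ lowers arity, so $e^{\operatorname{ad}F}$ is a well-defined automorphism. We have $[F,[F,\mu]]=0$, because $F(x_1)-F(x_0)$ vanishes on identity arrows. Therefore $\mu+[F,\mu]=e^{\operatorname{ad}F}\mu$. Elements of arity zero commute, so $e^{-\operatorname{ad}F}\,d\,e^{\operatorname{ad}F}=d+\operatorname{ad}(dF)$. For $\Phi=\Sigma\circ e^{\operatorname{ad}F}$, we conclude that
$$\boxed{\;\Phi^{-1}\big(d+\operatorname{ad}(c\mu)\big)\Phi=d+\operatorname{ad}\mu+\operatorname{ad}(dF).\;} \tag{9}$$

Normalized operators kill constants. By (8), the right side of (9) therefore restricts on $\mathfrak t$ to $d+\delta+\iota_\beta$. So $\Phi$ restricts to a DGLA map $\mathfrak t_\beta\to\mathfrak h$.

**Step 3: this map is a quasi-isomorphism.** It suffices to consider the inclusion $\mathfrak t\subset\mathfrak h$, where $\mathfrak h$ carries the right side of (9) as its differential. By Lemma 1 and normalization, we need only show that, for each $q$,
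$$\big(\Gamma(N_q,\mathcal D^\bullet),\delta\big)\longrightarrow\big(\Gamma(N_{\bullet+q+1},\mathcal D^\bullet),\operatorname{ad}\mu\big)$$
is a quasi-isomorphism.

Up to an overall sign, $\operatorname{ad}\mu$ is the alternating sum of the maps that omit $x_i$ and apply the $i$th Hochschild coface. So our map is the diagonal of the map
$$\Gamma(N_q,\mathcal D^n)\longrightarrow\Gamma(N_{p+q+1},\mathcal D^n),$$
which is bicosimplicial in $(p,n)$, with source constant in $p$. For fixed $n$, the corresponding augmented complex is contracted by
$$s\longmapsto(-1)^p\,s(x_0,\dots,x_{p-1},z_0\mid z_0,\dots,z_q).$$
Fact (F3) finishes the proof. ∎

## 6. End of the proof of Theorem B

By (3), Proposition 3 and (F1),
$$\mathrm{Def}(\mathcal S)(R)\simeq\mathrm{MC}^2(\mathfrak t_\beta\otimes\mathfrak m).$$
It remains to change the resolution and the representing cocycle.

**Changing the resolution.** Taking jets and applying the last-vertex map $V\to|V|$ gives a map $\mathfrak t\to\mathfrak G_{\rm DR}(NE)$. For Hausdorff $G$, we also have $\lambda^*:\mathfrak G_{\rm DR}(NG)\to\mathfrak G_{\rm DR}(NE)$. Both respect brackets and insertion operators. We check the hypothesis of Lemma 1, counting de Rham degree as form degree and including $\nabla$ in $d$.

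In local coordinates,
$$\bar{\mathcal D}^\bullet=\mathcal O\otimes P^\bullet,\qquad \bar C^\bullet(\mathcal J)=(\mathcal O\otimes P^\bullet)[[y]],$$
where $P$ is the complex of normalized operators with constant coefficients. The differential $\delta$ acts only on $P$, and $\nabla$ acts only on the coefficients. By the formal Poincaré lemma, the $n$th $\delta$-cohomology of $\mathrm{DR}\,\bar C(\mathcal J)$ is a resolution by $\mathcal O$-modules of the $\mathcal O$-module $\mathcal H^n=H^n_\delta(\bar{\mathcal D})$.

The functors $\Gamma(X_p,-)$ are exact on $\mathcal O$-modules. The map $V\to|V|$ preserves cohomology, since both sides compute the derived functors of $\lim_\Delta$ [5, Chapter XI]. By Lemma 2(b), all the groups $H_dH_\delta$ in question are therefore $H^\bullet(G,\mathcal H^\bullet)$, and both maps induce the identity. By Lemma 1, they are quasi-isomorphisms after twisting by any cocycle and its image.

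**Changing the cocycle.** Similarly, $\mathrm{DR}(\mathcal J/\mathcal O)$ resolves $\mathcal O/\mathbb C$, so $K(X)$ computes $H^\bullet(G,\mathcal O/\mathbb C)$. The image of $\beta$ represents the class of $-\log c$. This is $\pm[\mathcal S]$, depending on the sign convention for the class of a gerbe.

The sign does not matter. By (1), the reversal
$$D(f_1,\dots,f_n)\longmapsto(-1)^{(n-1)(n-2)/2}D(f_n,\dots,f_1)$$
is a Lie automorphism. It fixes $\mu$ and equals $-1$ in arity zero, so it exchanges the twists by $\omega$ and $-\omega$.

We may thus suppose that $\omega=\beta+d\alpha$ in $K(NE)$, suppressing the maps above from the notation. Insertion operators graded-commute with each other and with $\delta$. Hence
$$e^{-\iota_\alpha}(d+\delta+\iota_\beta)\,e^{\iota_\alpha}=d+\delta+\iota_\omega .$$
So $\mathfrak t_\beta$ and $\mathfrak G_{\rm DR}(X)_\omega$ are joined by quasi-isomorphisms independent of $R$. Theorem B follows from (F1). ∎

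**Dependence on choices.** For Hausdorff $G$, the equivalence is canonical in the sense usual for twisted DGLAs (compare the introduction of [3]). Up to isomorphism, it depends only on the identification of $\omega$ with the cocycle of $\mathcal S$, that is, on $\alpha$ modulo exact cochains.

Indeed, replacing $\alpha$ by $\alpha+d\eta$ changes the map by the DGLA homotopy $\exp\iota_{\alpha+d(s\eta)}$, for $s\in[0,1]$. Two choices of $(\mathcal U,L,e,b)$ extend to a third on the disjoint union of the two indexed bases, because the choices are made component by component. By Lemma 2(b), $\alpha$ extends uniquely modulo exact cochains, which transports it from one choice to the other. All our maps commute with restriction to either basis.

**The choice-free model.** The statements in [1] use an inverse limit $\mathfrak G_{\rm DR}(X)_{[\mathcal S]}$. It consists of compatible smooth $\mathfrak G_{\rm DR}(X)$-valued forms on the contractible complex whose $k$-simplices are all $(k+1)$-tuples of auxiliary choices. At each vertex, the twist is by a cocycle $\omega$ representing $[\mathcal S]$.

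By (F2) in these extra variables, evaluation at a vertex is an isomorphism on $H_dH_\delta$. By Lemma 1, it is a quasi-isomorphism to $\mathfrak G_{\rm DR}(X)_\omega$. So Theorem B holds for this model too.

## 7. The matrix form of Theorem A

This section is not needed for Theorem B. We return to an arbitrary étale category and a pair $(\mathcal C,L)$.

On $N_p$, transport all the $L_{x_i}$ to $x_0$. Their Hom-sheaves $\mathcal A_{ij}$, for $0\le i,j\le p$, form a matrix algebra. Let $\mathcal M_p$ be its complex of local cochains. In arity $r$, such a cochain consists of an admissible operation
$$D_I:\mathcal A_{i_0i_1}\otimes\dots\otimes\mathcal A_{i_{r-1}i_r}\to\mathcal A_{i_0i_r}$$
for every sequence $I=(i_0,\dots,i_r)$ in $[p]$. The DGLA of [1] is
$$\mathfrak G=\mathrm{Tot}\Big(q\mapsto\prod_{[p_0]\to\dots\to[p_q]}\Gamma(N_{p_q},\mathcal M_{p_0})[1]\Big),$$
where $\mathcal M_{p_0}$ is pulled back to $N_{p_q}$.

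The deformations classified there have all matrix entries split. That is, $\mathcal A_R^\vee=\mathcal Hom(g^*M_y,M_x)$ is split as well as $\mathcal A_R$. On a groupoid this is automatic, by inversion.

**Proposition 4** ([1, Theorem 5.22]). *The 2-groupoid $\mathrm{MC}^2(\mathfrak G\otimes\mathfrak m)$ is canonically equivalent to the full sub-2-groupoid of $\mathrm{Def}(\mathcal C,L)(R)$ on which $\mathcal A_R^\vee$ is split.*

*Proof.* Keeping only nondecreasing sequences $I$ defines $\mathcal M_p^+$ and $\mathfrak G^+$, with DGLA maps
$$\mathfrak c\longrightarrow\mathfrak G^+\longleftarrow\mathfrak G .$$
In arity $r$, the cosimplicial space defining $\mathfrak G^+$ is the standard cochain complex of a diagram on the category $[r]/\Delta$. This category has the initial object $\mathrm{id}_{[r]}$, where the diagram has value $\mathfrak c^{r-1}$. So $\mathfrak c\to\mathfrak G^+$ is a quasi-isomorphism. By Theorem A, it remains to study $\mathfrak G\to\mathfrak G^+$.

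*Full faithfulness.* This map is surjective. A lift of $D$ is given by $w_ID_{I'}$, where $I'$ is $I$ sorted and $w_I$ is the sum of those $t_k$ for which the image of $I$ in $[p_k]$ is nondecreasing.

Locally all the $\mathcal A_{ij}$ can be identified with $\mathcal A_0$. Then $\mathcal M_p$ and $\mathcal M_p^+$ are diagonal tensor products of the Hochschild complex of $\mathcal A_0$ with the cochains of two contractible simplicial sets, $r\mapsto[p]^{r+1}$ and $\Delta^p$. By (F3), the kernel of $\mathcal M_p[1]\to\mathcal M_p^+[1]$ is exact. It starts in degree $0$, so its sections have $H^0=H^1=0$ by left exactness. By (F2), the same holds for $\mathfrak k=\ker(\mathfrak G\to\mathfrak G^+)$.

Take two Maurer–Cartan elements with the same image that agree modulo $\mathfrak m^j$. Modulo $\mathfrak m^{j+1}$, they differ by a 1-cocycle of $\mathfrak k$, which has a unique primitive. By induction, they are related by a unique element of $\exp(\mathfrak k^0\otimes\mathfrak m)$. Thus 1-morphisms between given objects lift uniquely. So do 2-morphisms, because $\mathfrak k^{-1}=0$.

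*The essential image.* A Maurer–Cartan element of $\mathfrak G\otimes\mathfrak m$, evaluated at the vertex $[1]$, is a star product on the $2\times2$ matrix algebra. Its lower corner $\mathcal A_{10}\otimes R$ is dual to its upper corner, so $\mathcal A_R^\vee$ is split.

Conversely, splittings of $\mathcal A_R$ and $\mathcal A_R^\vee$ give a splitting $s_p$ of each deformed matrix algebra: use the first for $i\le j$ and the second for $i>j$. Over $[p_0]\to\dots\to[p_q]$, each $s_{p_k}$ induces a splitting of the pulled-back algebra indexed by $[p_0]$. Put $s=\sum t_ks_{p_k}$.

Let $m_R$ and $m_0$ be the deformed and undeformed products. Transporting $d$ and $m_R$ along $s$ gives the Maurer–Cartan element
$$s^{-1}ds+s^{-1}m_R(s\otimes s)-m_0\ \in\ \mathfrak G\otimes\mathfrak m .$$
On the entries $i\le j$, the map $s$ is independent of $t$. So this element lifts the given star product. ∎
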